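\documentclass[12pt, prd, showpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Negative energy states in the dyonic Kerr-Newman metric: exact conditions for trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider arbitrary electrogeodesics of a particle with mass $m$, charge $q$ and energy $E$ outside a Kerr-Newman black hole with rotation parameter $a$, electric charge $Q$ and magnetic charge $P$. It is shown that the hole admits trapped orbits with $E\leq 0$ if and only if $0<|Q|(r_{+}^{2}-a^{2})<2|P|ar_{+}$, where $r_{+}$ is the horizon radius. For all other holes, each trajectory with $E\leq 0$ has exactly one turning point outside the horizon. We also find the optimal energy $E_{\ast }(m,q)$ up to which a given particle has exactly one turning point in every such metric. It equals $m/\sqrt{3}$ for $q=0$ and $m/2$ for $|q|=m$, and it is negative if and only if $|q|>2\sqrt{2}\,m$. For $P=0$, all trapped orbits with $E<m$ obey $E>0$ and the sharp inequality $3E^{2}-2qQE/M>m^{2}$, where $M$ is the black hole mass.
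\end{abstract}

\keywords{Penrose process, negative energy, binding energy, dyonic black holes}
\pacs{04.70.Bw, 97.60.Lf}
\maketitle

\section{Introduction}

In the Penrose process \cite{pen}, energy is taken from a black hole because one product of a decay acquires a negative energy $E$. Such states are provided by rotation, by the electric charge of the hole \cite{ruf}, or by both \cite{bdd}. It is natural to ask what happens to this product afterwards. In the Kerr metric it cannot stay outside the hole: its geodesic comes out of the horizon, turns once and goes back \cite{con,gpv} (see also \cite{cll}, and \cite{dirty} for equatorial motion in more general metrics). Zaslavskii \cite{zrn} proved the same for charged particles with $E\leq 0$ in the Reissner-Nordstr\"{o}m (RN) metric. Other static backgrounds were later examined along these lines \cite{bard,pgz}.

This property is not universal. Negative energy orbits can remain outside a hole placed in an external magnetic field \cite{gll,alz}. Moreover, Dyson and Pere\~{n}iguez \cite{dp} exhibited such orbits near the axis of an isolated Kerr-Newman (KN) black hole that carries both electric and magnetic charges. They attributed the effect to the competition between the monopole and dipole parts of the electric field. The types of orbits in the dyonic KN metric were classified in \cite{hx}, and the innermost stable circular orbits of charged particles were studied in \cite{sg,alz}. To our knowledge, however, it has not been determined for which black holes, which particles and up to which energy the conclusion of \cite{zrn} holds.

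The present paper answers these three questions for the whole four-parameter KN family, extremal holes included, with no restriction on the inclination of the orbit. We show that a hole with nonzero electric charge can trap particles with $E\leq 0$ precisely when the normal electric field changes sign on its horizon. A particle can be trapped in this way by some hole precisely when its charge-to-mass ratio exceeds $2\sqrt{2}$. The latter fact follows from an optimal energy threshold, which extends the well-known value $m/\sqrt{3}$ for the Kerr metric \cite{bpt} to charged particles. The result of \cite{zrn} on the turning point is contained as a special case and is extended to a range of positive energies.

Geometric units $G=c=1$ are used throughout.

\section{Basic equations}

The metric and the vector potential are
\begin{equation}
ds^{2}=-\frac{\Delta }{\Sigma }(dt-a\sin ^{2}\theta \,d\phi )^{2}+\frac{\sin ^{2}\theta }{\Sigma }\left[ (r^{2}+a^{2})d\phi -a\,dt\right] ^{2}+\frac{\Sigma }{\Delta }dr^{2}+\Sigma \,d\theta ^{2},  \label{met}
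\end{equation}
\begin{equation}
A=-\frac{Qr}{\Sigma }(dt-a\sin ^{2}\theta \,d\phi )-\frac{P\cos \theta }{\Sigma }\left[ (r^{2}+a^{2})d\phi -a\,dt\right] ,
\end{equation}
where
\begin{equation}
\Delta =r^{2}-2Mr+a^{2}+Q^{2}+P^{2},\quad \Sigma =r^{2}+z^{2},\quad z=a\cos \theta ,\quad w=a\sin \theta .
\end{equation}
We assume $M>0$, $a\geq 0$ and $a^{2}+Q^{2}+P^{2}\leq M^{2}$. The horizon $r_{+}\geq M$ is the largest root of $\Delta $. The radial electric field is
\begin{equation}
\mathcal{E}=\partial _{r}A_{t}=\frac{Q(r^{2}-z^{2})-2Prz}{\Sigma ^{2}}.  \label{field}
\end{equation}

Consider a test particle with mass $m>0$ and electric charge $q$. Its energy $E=-mu_{t}-qA_{t}$, angular momentum $L=mu_{\phi }+qA_{\phi }$ and Carter constant $K$ are conserved. The separated equations of motion \cite{car,hx,dp} can be written as
\begin{equation}
(m\Sigma \dot{r})^{2}=X^{2}-W^{2},\qquad W=\sqrt{\Delta }\,S,\qquad S=\sqrt{m^{2}r^{2}+K},  \label{rad}
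\end{equation}
\begin{equation}
K=m^{2}z^{2}+y^{2},\qquad y=\sqrt{\ell ^{2}+(m\Sigma \dot{\theta})^{2}},  \label{ang}
\end{equation}
\begin{equation}
X=E(r^{2}+a^{2})-aL-qQr,\qquad \ell =\frac{L-aE\sin ^{2}\theta +qP\cos \theta }{\sin \theta }.
\end{equation}
A dot stands for the derivative with respect to proper time, and a prime will stand for $d/dr$ at fixed $E$, $L$, $K$. Elimination of $L$ gives
\begin{equation}
X=E(r^{2}+z^{2})-qQr+qPz-w\ell .  \label{X}
\end{equation}
This is an identity in $r$, in which $z$, $w$, $\ell $ may be taken at any one point of the trajectory. The quantities $y$ and $w\ell $ extend continuously to the axis, so motion through or along the axis is included.

We have $X=-mu_{\mu }n^{\mu }$, where the vector $n=(r^{2}+a^{2})\partial _{t}+a\partial _{\phi }$ is timelike and future directed for $r>r_{+}$. The forward-in-time condition is therefore $X>0$, and motion outside the horizon takes place where
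\begin{equation}
X\geq W.  \label{allowed}
\end{equation}

We call a trajectory \emph{plunging} if $X-W$ has exactly one zero $r_{1}>r_{+}$, this zero is simple, and $X>W$ for $r_{+}<r<r_{1}$. Then $r$ grows monotonically from $r_{+}$ to $r_{1}$ and decreases monotonically back to $r_{+}$. We call a trajectory \emph{trapped} if $r$ stays forever in a compact part of the interval $(r_{+},\infty )$. This includes circular and spherical orbits.

\section{Proof of the statements}

We first formulate the results.

\textbf{Statement 1.} \emph{Consider the condition}
\begin{equation}
0<|Q|(r_{+}^{2}-a^{2})<2|P|ar_{+}.  \label{crit}
\end{equation}
\emph{(a) If it fails, every trajectory with $E\leq 0$ is plunging, whatever $m$ and $q$ are.}

\emph{(b) If it holds, trapped trajectories with $E<0$ exist whenever $qQ<0$ and $|q|/m$ is large enough. All trajectories with $E\leq -|qQ|/(2r_{+})$ are still plunging. For each such hole, the coefficient $1/(2r_{+})$ cannot be made smaller.}

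By (\ref{field}), condition (\ref{crit}) means that $Q\neq 0$ and $\mathcal{E}$ takes both signs on the horizon.

For the next statement, let $z,s,y\geq 0$ be free variables with $z^{2}+s^{2}<1$, and put
\begin{equation}
S=\sqrt{m^{2}(1+z^{2})+y^{2}},\quad Y=\sqrt{q^{2}z^{2}+y^{2}},\quad \rho =\sqrt{1-z^{2}-s^{2}},\quad \xi =1-z^{2}.  \label{vars}
\end{equation}
This $S$ agrees with that of (\ref{rad}) at $r=1$. Define
\begin{equation}
E_{\ast }(m,q)=\inf_{z,s,y}\ \max \left\{ \frac{S-|q|s}{2},\ \frac{S-\rho Y}{\xi }\right\} .  \label{Estar}
\end{equation}
This quantity depends on the particle only and does not increase with $|q|$.

\textbf{Statement 2.} \emph{(a) In every black hole (\ref{met}), every trajectory with $E\leq E_{\ast }$ is plunging.}

\emph{(b) For each $E$ with $E_{\ast }<E<m$, there is a nonextremal black hole in which the particle has a trapped trajectory of energy $E$.}

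\emph{(c) For $E\leq 0$, the inequality $E>E_{\ast }$ is equivalent to}
\begin{equation}
q^{2}>\min_{0<x<1}\frac{(1+x)^{2}}{x(1-x)}\left( m^{2}+\frac{2m|E|}{\sqrt{1+x}}+E^{2}\right) .  \label{neg}
\end{equation}
\emph{In particular, trapping with $E\leq 0$ is possible if and only if $|q|>2\sqrt{2}\,m$. Also,}
\begin{equation}
E_{\ast }(m,0)=\frac{m}{\sqrt{3}},\qquad E_{\ast }(m,\pm m)=\frac{m}{2},\qquad E_{\ast }(m,\pm 2\sqrt{2}\,m)=0.  \label{values}
\end{equation}

\textbf{Statement 3.} \emph{Let $P=0$ and}
\begin{equation}
\kappa =\frac{qQ}{M},\qquad E_{0}=\frac{\kappa +\sqrt{\kappa ^{2}+3m^{2}}}{3}>0.
\end{equation}
\emph{Every trajectory with $E<m$ and $E\leq E_{0}$ is plunging. This is optimal for given $m$ and $\kappa $: if $E_{0}<E<m$, a trapped trajectory of energy $E$ exists for some hole with $P=0$ and some $q$ with $qQ/M=\kappa $.}

\subsection{Turning points}

Let $E<m$. We say that $r>r_{+}$ is an \emph{inner turning point} if
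\begin{equation}
X=W,\qquad X^{\prime }\geq W^{\prime }.  \label{inner}
\end{equation}
If there is no such point, the trajectory is plunging. Indeed, $X-W$ is nonnegative at the position of the particle and behaves as $(E-m)r^{2}$ at infinity, so it has a zero. Its derivative is negative at every zero, so there is only one. This generalizes the monotonicity argument of \cite{zrn}; the sign of the derivative is needed only at the zeros.

Conversely, suppose that $E<m$ and
\begin{equation}
X(r_{+})<0,\qquad X(r_{0})>W(r_{0})\quad \text{for some }r_{0}>r_{+}.  \label{trap}
\end{equation}
Then (\ref{allowed}) is violated both near the horizon and at large $r$, so a particle launched at $r_{0}$ is trapped. The inequalities (\ref{trap}) survive a small change of the initial data, so this trapping is stable. They also survive a small increase of $M$ with all other parameters fixed. Thus an extremal example always gives a nonextremal one with the same energy.

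Now we derive two consequences of (\ref{inner}). The conditions (\ref{inner}) are invariant under a common rescaling of $r,M,a,Q,P,L,\sqrt{K}$ at fixed $m,q,E$. \emph{Whenever an inner turning point is assumed to exist, we choose the unit of length so that it lies at $r=1$.} At this point we put
\begin{equation}
d=1-M\in (0,1),\qquad u=\frac{m^{2}}{S^{2}}\in (0,1].
\end{equation}
Let $D=\sqrt{\Delta }$. Since $\Delta \leq (r-M)^{2}$, we have $D\leq d$ and $D^{\prime }=d/D\geq 1$. Further, $S^{\prime }=uS$, so $W^{\prime }=S(D^{\prime }+Du)$. Therefore
\begin{equation}
\frac{W^{\prime }}{S}-(1+du)=(D^{\prime }-1)(1-Du)\geq 0,\qquad \frac{W^{\prime }-W}{S}=D^{\prime }-D(1-u)\geq M+du.
\end{equation}
By (\ref{inner}), $X^{\prime }\geq W^{\prime }$ and $X^{\prime }-X\geq W^{\prime }-W$. Substituting (\ref{X}), we obtain
\begin{equation}
2E-qQ\geq S(1+du),  \label{A}
\end{equation}
\begin{equation}
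E(1-z^{2})-qPz+w\ell \geq S(M+du).  \label{B}
\end{equation}

\subsection{Condition on the black hole}

Here we prove Statement 1. Let (\ref{crit}) fail, and suppose that there is an inner turning point. We must show that $E>0$. For $Q=0$ this follows at once from (\ref{A}).

For $Q\neq 0$, put $k=P/Q$. Now $r_{+}>a$, so the failure of (\ref{crit}) means that $a|k|\leq (r_{+}^{2}-a^{2})/(2r_{+})$. This gives, first,
\begin{equation}
a\sqrt{1+k^{2}}\leq \frac{r_{+}^{2}+a^{2}}{2r_{+}}=M-\frac{Q^{2}+P^{2}}{2r_{+}}<M.  \label{k1}
\end{equation}
Second, $(r^{2}-a^{2})/(2r)$ increases with $r$ and $r_{+}<1$, so
\begin{equation}
1-z^{2}-2kz\geq 1-a^{2}-2a|k|\geq 0.  \label{k2}
\end{equation}
In particular, $1-kz>0$. From (\ref{X}) and $X^{\prime }=2E-qQ$ we get the identity
\begin{equation}
E(1-z^{2}-2kz)=(1-kz)X^{\prime }-X-w\ell .
\end{equation}
Here $X^{\prime }\geq S$ by (\ref{A}), $X=DS\leq dS$, and $|\ell |\leq S$. Using $z^{2}+w^{2}=a^{2}$, the Cauchy-Schwarz inequality and (\ref{k1}), we find
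\begin{equation}
E(1-z^{2}-2kz)\geq S(M-kz-w)\geq S\left( M-a\sqrt{1+k^{2}}\right) >0.
\end{equation}
Together with (\ref{k2}), this gives $E>0$, which proves (a).

We return to arbitrary units of length. By (\ref{A}), an inner turning point requires $E>-|qQ|/(2r)\geq -|qQ|/(2r_{+})$. This is the bound in (b).

Now let (\ref{crit}) hold. For every $r_{0}>r_{+}$ close enough to $r_{+}$, the field (\ref{field}) vanishes at some $z\in (-a,a)$, so that $2Pr_{0}z=Q(r_{0}^{2}-z^{2})$. At this latitude we take
\begin{equation}
qQ<0,\qquad \ell =\dot{\theta}=0,\qquad E=-(1-\varepsilon )\frac{|qQ|}{2r_{0}},\qquad 0<\varepsilon <1.
\end{equation}
Then (\ref{rad}), (\ref{ang}) and (\ref{X}) give
\begin{equation}
X=\frac{|qQ|}{2r_{0}}\left[ \varepsilon (r^{2}+z^{2})-(r-r_{0})^{2}\right] ,\qquad W=m\sqrt{\Delta (r^{2}+z^{2})}.
\end{equation}
For small $\varepsilon $ we have $X(r_{+})<0$. With $\varepsilon $ fixed, $X(r_{0})>W(r_{0})$ for all sufficiently large $|q|/m$. Thus (\ref{trap}) holds with $E<0$. Since $\varepsilon $ and $r_{0}-r_{+}$ can be arbitrarily small, $E/|qQ|$ comes arbitrarily close to $-1/(2r_{+})$. This completes the proof of Statement 1.

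\subsection{Optimal energy threshold}

We turn to Statement 2. The first entry in (\ref{Estar}) is at least $(m-|q|)/2$, so $E_{\ast }$ is finite. For $z=s=0$, $y=m/\sqrt{3}$, both entries equal $m/\sqrt{3}$, so $E_{\ast }\leq m/\sqrt{3}$.

To prove (a), suppose that $E\leq m/\sqrt{3}$ and that an inner turning point exists. We will show that $E>E_{\ast }$. Take $z$ and $y$ from the trajectory and put $s=|Q|$. The sign of $z$ does not matter in (\ref{vars}), and $z^{2}+s^{2}\leq M^{2}<1$. Inequality (\ref{A}) gives $2E+|q|s>S$, so it remains to prove that
\begin{equation}
\rho Y>S-E\xi .  \label{goal}
\end{equation}

Put $\rho _{1}=\sqrt{M^{2}-z^{2}-s^{2}}$. Then $\rho _{1}\leq M\rho $. The existence of the horizon means that $P^{2}+w^{2}\leq \rho _{1}^{2}$, so $-qPz+w\ell \leq \rho _{1}Y$ by the Cauchy-Schwarz inequality. Hence (\ref{B}) yields
\begin{equation}
\rho _{1}Y\geq S(M+du)-E\xi .  \label{B1}
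\end{equation}
There are two cases.

If $u>1/2$, then $Su=m\sqrt{u}>m/\sqrt{2}>E\xi $. Now (\ref{B1}) gives $M\rho Y>MS+dE\xi -E\xi =M(S-E\xi )$, which is (\ref{goal}).

If $u\leq 1/2$, we use the relations
\begin{equation}
\rho -\rho _{1}=\frac{1-M^{2}}{\rho +\rho _{1}}\geq \frac{d}{\rho }\geq \frac{d}{\sqrt{\xi }},
\end{equation}
\begin{equation}
\frac{y^{2}}{S^{2}}-\xi (1-u)^{2}=\xi u(1-u)+z^{2}(1-2u)>0,
\end{equation}
where the second follows from $y^{2}/S^{2}=1-u-uz^{2}$. Since $Y\geq y$, they imply $(\rho -\rho _{1})Y>dS(1-u)$. Adding this to (\ref{B1}), we again get (\ref{goal}).

Thus both entries in (\ref{Estar}) are less than $E$, and (a) is proved.

For (b) and (c) we need another description of $E_{\ast }$. Note that $S-E\xi >0$ for $E<m$, and define
\begin{equation}
H=\rho ^{2}Y^{2}-(S-E\xi )^{2}.
\end{equation}

\textbf{Lemma.} \emph{Let $E<m$. Then $E>E_{\ast }$ if and only if there are $z,s\geq 0$ and $y>0$ with $z^{2}+s^{2}<1$ such that}
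\begin{equation}
S=2E+|q|s,\qquad H>0.  \label{lem}
\end{equation}

By definition, $E>E_{\ast }$ means that $S<2E+|q|s$ and $H>0$ at some point. If (\ref{lem}) holds, such a point is obtained by decreasing $y$ slightly.

Conversely, let $E>E_{\ast }$. If $E>m/\sqrt{3}$, take $z=s=0$ and $S=2E$; then $H=3E^{2}-m^{2}>0$. If $E\leq m/\sqrt{3}$, start from a point with $S<2E+|q|s$ and $H>0$, where by continuity we may assume $y>0$. If $S\geq 2E$, we decrease $s$ until $S=2E+|q|s$, which increases $H$. If $S<2E$, we set $s=0$, which does not decrease $H$, and then increase $y$ until $S=2E$. In this case $m^{2}(1+z^{2})<4E^{2}\leq 4m^{2}/3$, so $z^{2}<1/3$. Hence, along the way,
\begin{equation}
\frac{dH}{dS}=2(E\xi -z^{2}S)\geq 2E(1-3z^{2})>0.
\end{equation}
The Lemma is proved.

Now let $E_{\ast }<E<m$. Take the point (\ref{lem}), where $S-E\xi $ equals $c=E(1+z^{2})+|q|s>0$. After a small decrease of $y$ we have
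\begin{equation}
S<2E+|q|s,\qquad \rho Y>c,\qquad y>0.  \label{slack}
\end{equation}
Put $M=1$ and choose $Q=\pm s$ with $qQ=-|q|s$. On the circle $P^{2}+b^{2}=\rho ^{2}$, the expression $by-qPz$ takes all values between $-\rho Y$ and $\rho Y$. For all sufficiently small $\eta >0$ we can therefore choose $P$ and $b\neq 0$ on this circle with $by-qPz=c+\eta $. The hole with $a=\sqrt{z^{2}+b^{2}}$ is extremal. At the latitude $a\cos \theta =z$, where $w=|b|$, we take $\dot{\theta}=0$ and $\ell =y\,\mathrm{sgn}\,b$. Then
\begin{equation}
X=E(r^{2}-1)+|q|s(r-1)-\eta ,\qquad W=(r-1)\sqrt{m^{2}(r^{2}+z^{2})+y^{2}}.  \label{ext}
\end{equation}
For $\eta =0$, the function $X-W$ vanishes at $r=1$ and has a positive derivative there by (\ref{slack}). Hence it is positive at some $r_{0}>1$. For small $\eta >0$ this remains true, while $X(1)=-\eta <0$. Thus (\ref{trap}) holds. A small increase of $M$ completes the proof of (b).

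The limiting trajectories with $\eta =0$ are the critical ones familiar from the theory of collisions near extremal horizons. For $P=0$, the conditions under which they reach the vicinity of the horizon were studied in \cite{hb,hlz} for equatorial motion and in \cite{hbz} for motion along the axis.

\subsection{Explicit values of the threshold}

To prove (c), let $E\leq 0$ and $x=z^{2}$. The equality in (\ref{lem}) requires $q\neq 0$ and gives $s=(S-2E)/|q|$. With this substitution and $x$ fixed, $H$ is a function of $S\geq m\sqrt{1+x}$, and
\begin{equation}
\frac{1}{2}\frac{dH}{dS}=-\frac{(S-2E)Y^{2}}{q^{2}}-S(x+s^{2})+E\xi <0.
\end{equation}
The constraint $z^{2}+s^{2}<1$ holds automatically when $H>0$. Hence (\ref{lem}) can be satisfied if and only if $H>0$ at $y=0$ for some $x\in \lbrack 0,1)$. At $y=0$,
\begin{equation}
H=q^{2}x(1-x)-(1+x)^{2}\left( m^{2}-\frac{2mE}{\sqrt{1+x}}+E^{2}\right) ,
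\end{equation}
which proves (\ref{neg}). Since
\begin{equation}
(1+x)^{2}-8x(1-x)=(1-3x)^{2},  \label{eight}
\end{equation}
condition (\ref{neg}) at $E=0$ reads $q^{2}>8m^{2}$. So $E_{\ast }<0$ exactly when $|q|>2\sqrt{2}\,m$.

For $|q|=2\sqrt{2}\,m$, both entries in (\ref{Estar}) vanish at $z^{2}=1/3$, $s^{2}=1/6$, $y=0$. Thus $E_{\ast }=0$.

For $q=0$, conditions (\ref{lem}) give $S=2E>0$ and $0<H\leq 3E^{2}-m^{2}$. Thus $E_{\ast }=m/\sqrt{3}$.

For $|q|=m$ and $E=m/2$, the equality in (\ref{lem}) gives $S=m(1+s)$ and
\begin{equation}
\frac{H}{m^{2}}=-\left( s^{2}+s-\frac{1}{2}\right) ^{2}-x\left( s^{2}+3s+\frac{1}{2}\right) -\frac{x^{2}}{4}\leq 0.
\end{equation}
By the Lemma, $E_{\ast }\geq m/2$. At $z=0$, $s=(\sqrt{3}-1)/2$, $S=m(1+s)$, both entries in (\ref{Estar}) equal $m/2$. This establishes (\ref{values}) and completes the proof of Statement 2.

\subsection{Black holes without magnetic charge}

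Finally, we prove Statement 3. Let $P=0$ and $E<m$, and suppose that there is an inner turning point. Put $v=\sqrt{1-u}=\sqrt{K}/S<1$. Since $w\leq M$ and $|\ell |\leq Sv$, inequality (\ref{B}) gives
\begin{equation}
E(1-z^{2})\geq S\left[ M(1-v)+du\right] =S(1-v)(1+dv)\equiv E_{1}>0.
\end{equation}
Hence $0<E_{1}\leq E<m$. Also $v>0$, because $v=0$ would give $E_{1}=S=m$. Multiplying (\ref{A}) by $2E$, we obtain
\begin{equation}
M(3E^{2}-2\kappa E-m^{2})\geq F(E),\qquad F(E)=2S(1+du)E-(1+3d)E^{2}-Mm^{2}.
\end{equation}
The function $F$ is concave, so it suffices to examine the ends of the interval $[E_{1},m]$. At the upper end,
\begin{equation}
F(m)=2m(S-m)\left( 1-\frac{dm}{S}\right) \geq 0.
\end{equation}
At the lower end, using $m^{2}=S^{2}(1-v^{2})$, we have
\begin{equation}
F(E_{1})=S^{2}(1-v)\left[ (1+dv)C-M(1+v)\right] ,
\end{equation}
where
\begin{align}
C& =2(1+du)-(1+3d)(1-v)(1+dv)  \notag \\
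& =M(1+v)+3dMv(1-v)+2dv^{2}.
\end{align}
Thus $F(E_{1})>0$, and so $F(E)>0$. We conclude that $E>0$ and $3E^{2}-2\kappa E>m^{2}$, that is, $E>E_{0}$.

To show optimality, let $E_{0}<E<m$. Then $\kappa <m$, which implies $E_{0}>\kappa $. The inequality $E>E_{0}$ gives $m^{2}+(E-\kappa )^{2}<(2E-\kappa )^{2}$. So we can choose $y>0$ and $0<a<1$ with
\begin{equation}
ay>E-\kappa >0,\qquad \sqrt{m^{2}+y^{2}}<2E-\kappa .
\end{equation}
Take $M=1$, $Q=\sqrt{1-a^{2}}$ and $q=\kappa /Q$. On the equator, choose $a\ell =E-\kappa +\eta $ with small $\eta >0$, and choose $\dot{\theta}$ so that $K=y^{2}$. Then
\begin{equation}
X=E(r^{2}-1)-\kappa (r-1)-\eta ,\qquad W=(r-1)\sqrt{m^{2}r^{2}+y^{2}}.
\end{equation}
The argument following (\ref{ext}) gives (\ref{trap}), and Statement 3 is proved.

\section{Discussion and conclusions}

We have found the exact range of validity, within the KN family, of the rule that a particle with $E\leq 0$ has one turning point outside the horizon. It holds for all particles if and only if (\ref{crit}) fails, in particular if any one of $a$, $Q$, $P$ vanishes. It holds for all black holes if and only if $|q|\leq 2\sqrt{2}\,m$. The limiting configuration for the latter bound is a particle on the axis of the extremal hole with $a=M/\sqrt{3}$, $|Q|=M/\sqrt{6}$, $|P|=M/\sqrt{2}$. These two conditions say exactly which holes and which particles admit the trapped negative energy orbits discovered in \cite{dp}.

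A plunging particle with $X(r_{+})>0$ leaves the white hole region and enters the black hole region within a finite proper time, as in the RN case. The equality $X(r_{+})=0$ is compatible with (\ref{allowed}) near the horizon only for an extremal hole, and the horizon is then approached asymptotically. In that case (\ref{inner}) holds at $r=M$, so (\ref{A}) holds with $d=0$. The proof of Statement 1(a) remains valid for $d=0$, so this exception does not occur under its assumptions.

The results also limit the binding energy $m-E$ of trapped orbits. For $|q|\leq m$ it is less than $m/2$, and this constant is optimal. For $|q|>2\sqrt{2}\,m$, equation (\ref{eight}) shows that the right-hand side of (\ref{neg}) lies between $8E^{2}$ and $8(m+|E|)^{2}$, whence
\begin{equation}
-\frac{|q|}{2\sqrt{2}}\leq E_{\ast }\leq m-\frac{|q|}{2\sqrt{2}}.
\end{equation}
For $P=0$, and in particular in the RN metric, all trapped orbits are separated from the negative energy states by the positive gap $\min (E_{0},m)$.

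The thresholds $E_{\ast }$ and $E_{0}$ are optimal over the families specified in Statements 2 and 3. For one fixed hole and one fixed particle, trapping may set in at a higher energy. We have also neglected radiation and self-force. Their effect on the trapped negative energy orbits remains an open question.

\end{document}
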